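\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Db}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cluster-tilted algebras have representation dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that every cluster-tilted algebra over an algebraically closed field has representation dimension at most three, whatever its representation type. The same bound holds for the endomorphism algebra of any rigid object in a higher cluster category, or in the derived category, of a hereditary algebra. The proof rests on the fact that any three rigid modules over a hereditary algebra are summands of a generator-cogenerator whose endomorphism algebra has global dimension at most three. More generally, this holds for all families of tilting modules ordered by a given finite poset if and only if the poset is representation-finite.
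\end{abstract}

\section{Introduction}

The cluster category of a hereditary algebra $A$ is the orbit category of $\Db^b(\modd A)$ under $\tau^{-1}[1]$, see \cite{BMRRT}, and the endomorphism algebras of its tilting objects are the cluster-tilted algebras of \cite{BMR}. Assem, Br\"ustle and Schiffler \cite{ABS} identified them with the relation-extensions $C\ltimes\Ext^2_C(DC,C)$ of tilted algebras $C$. Their module categories are very close to $\modd A$. Their homological behaviour is not: a cluster-tilted algebra which is not hereditary has infinite global dimension \cite{KR}, and may have infinitely many indecomposable Cohen--Macaulay modules \cite{BO}.

Auslander's homological measure of the complexity of $\modd\Lambda$ is the \emph{representation dimension} $\repdim\Lambda$, the least global dimension of the endomorphism algebra of a generator-cogenerator \cite{Au}. It is at most two exactly when $\Lambda$ is representation-finite, and it can be arbitrarily large \cite{Ro}. It is at most three for hereditary \cite{Au}, tilted \cite{APT}, iterated tilted \cite{CHU} and quasi-tilted algebras \cite{O3}. In wild type this bound is easily lost, since every wild algebra has a one-point extension of representation dimension at least four \cite{O2}. It is therefore not clear whether it survives the passage from a tilted algebra to its relation-extension.

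Gonz\'alez Chaio and Trepode proved that it does for cluster-concealed algebras \cite{GT1}, and studied the tame case in \cite{GT2}. Chen, Chen, Wen and Xia have recently obtained the bound for all tame algebras \cite{CCWX}. It also holds when there are only finitely many indecomposable torsionless modules \cite{Ri}, a condition which fails in the examples of \cite{BO}. To our knowledge, the general wild case has remained open. We settle it here.

\begin{theorem}\label{A}
The representation dimension of a cluster-tilted algebra is at most three. It equals three unless the algebra is representation-finite.
\end{theorem}

We actually prove the bound for the endomorphism algebra of any rigid object in an $m$-cluster category of $A$, or in $\Db^b(\modd A)$ (Theorem \ref{main}). This covers the $m$-cluster-tilted algebras and the endomorphism algebras of silting complexes, and recovers the tilted and iterated tilted cases.

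Let $T$ be a tilting object of the cluster category. The functor $\Hom(T,-)$ sends $T$ to the projective modules, $T[1]$ to zero and $T[2]$ to the injective modules, so we need approximations which take all three objects into account. They define three torsion submodules in each $A$-module, and what makes the proof work is that the three subspace problem has finite type. Our second result shows that this is the exact mechanism. Given a finite poset $S$, an \emph{$S$-family} over $A$ is a family $(T_s)_{s\in S}$ of tilting $A$-modules such that $\Gen T_s\subseteq\Gen T_t$ whenever $s\le t$.

\begin{theorem}\label{B}
The following conditions on a finite poset $S$ are equivalent.
\begin{itemize}
\item[(a)] $S$ is representation-finite.
\item[(b)] For every hereditary algebra $A$ and every $S$-family $(T_s)$ over $A$, there is a generator-cogenerator $N$ with $\gldim\End_A(N)\le3$ and $T_s\in\add N$ for all $s$.
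\end{itemize}
\end{theorem}

Section 2 deals with hereditary algebras and contains the proof of Theorem \ref{B}. Section 3 applies it to cluster categories, and ends with some consequences and the limits of the method.

\section{Short generators over hereditary algebras}

\subsection{The definition}

We work over an algebraically closed field $k$. Algebras are finite dimensional, and modules are finite dimensional right modules. We write $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. For an object $N$, we denote by $\add N$ the class of direct summands of finite sums of copies of $N$. If $N$ is a module, $\Gen N$ is the class of quotients of such sums. A morphism $N_0\to X$ with $N_0\in\add N$ is a \emph{right $\add N$-approximation} if all morphisms $N\to X$ factor through it.

\begin{definition}
A $\Lambda$-module $N$ is a \emph{short generator} if every $\Lambda$-module $X$ admits an exact sequence
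\[0\to N_1\to N_0\to X\to0\]
in which $N_0,N_1\in\add N$ and $N_0\to X$ is a right $\add N$-approximation.
\end{definition}

Taking $X=\Lambda$ shows that $\Lambda\in\add N$. We use two standard results.

\begin{lemma}[{\cite{Au}, see \cite[2.1]{EHIS}}]\label{auslander}
A generator-cogenerator $N$ satisfies $\gldim\End_\Lambda(N)\le3$ if and only if it is a short generator.
\end{lemma}

A module $U$ is \emph{rigid} if $\Ext^1(U,U)=0$.

\begin{lemma}[{\cite{Bo}, see \cite[VI.2]{ASS}}]\label{bongartz}
Let $U$ be a rigid $\Lambda$-module of projective dimension at most one. There is an exact sequence
\[0\to\Lambda\to W\to U'\to0\]
with $U'\in\add U$ and $\Ext^1_\Lambda(U,W)=0$. For any such sequence, $Y=U\oplus W$ is a tilting module, and
\[\Gen Y=\{Z\mid\Ext^1_\Lambda(Y,Z)=0\}=\{Z\mid\Ext^1_\Lambda(U,Z)=0\}.\]
This is a torsion class, and its $\Ext$-projective modules are those of $\add Y$.
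\end{lemma}

We call $Y$ the \emph{Bongartz completion} of $U$.

\subsection{Modules with distinguished submodules}

Let $S$ be a finite poset, and let $S^+$ be obtained from it by adjoining a greatest element $\omega$. An \emph{$S$-space} $V$ is a finite dimensional vector space $V_\omega$ with subspaces $V_s$, for $s\in S$, such that $V_s\subseteq V_t$ if $s\le t$. Morphisms are the linear maps which respect these subspaces. The poset is \emph{representation-finite} if there are only finitely many indecomposable $S$-spaces up to isomorphism. Such posets were classified by Kleiner \cite{Kl}. For $s\in S^+$, let $E_s$ be the $S$-space with $(E_s)_t=k$ if $t\ge s$, and $(E_s)_t=0$ otherwise.

Three pairwise incomparable elements form a representation-finite poset. It has nine indecomposable $S$-spaces: eight of dimension one, and a plane with three distinct lines.

In this subsection and the next, $S$ is representation-finite. Let $G$ be the sum of the indecomposable $S$-spaces, one from each isomorphism class, and put $\Gamma=\End(G)$. We denote by $\varepsilon_s\in\Gamma$ the idempotent belonging to the summand $E_s$.

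Let $A$ be hereditary. Up to Morita equivalence, $A$ is the path algebra of a finite acyclic quiver $Q$. Let $\X$ be the category whose objects $Z$ consist of an $A$-module $Z_\omega$ and submodules $Z_s$, with $Z_s\subseteq Z_t$ for $s\le t$, and whose morphisms are the $A$-linear maps respecting these submodules. In other words, $\X$ is the category of representations of $Q$ in $S$-spaces. An $A$-module $M$ and an $S$-space $V$ give an object $M\otimes V$ of $\X$.

The functor $\Hom(G,-)$ is an equivalence from $S$-spaces to projective $\Gamma$-modules. Applying it at each point of $Q$, we identify $\X$ with the full subcategory of those modules over
\[\Delta=A\otimes\Gamma\]
which are projective as $\Gamma$-modules. Under this identification, $A\otimes G$ is the free module $\Delta$, the object $M\otimes E_s$ is $M\otimes\varepsilon_s\Gamma$, and
\[Z_s=\Hom(E_s,Z)=Z\varepsilon_s\qquad(s\in S^+).\]
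In particular, $Z\mapsto Z_\omega$ is the restriction of an exact functor $\modd\Delta\to\modd A$.

\begin{lemma}\label{X}
The subcategory $\X$ is closed under extensions in $\modd\Delta$. Moreover, for $Z\in\X$,
\begin{itemize}
\item[(a)] the projective dimension of $Z$ over $\Delta$ is at most one;
\item[(b)] $\Ext^1_\Delta(M\otimes E_s,Z)\cong\Ext^1_A(M,Z_s)$ for all $M\in\modd A$ and $s\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
An extension of projective $\Gamma$-modules is projective, which gives the first statement. The standard resolution of $Z$ over the path algebra,
\[0\to\bigoplus_{\alpha:i\to j}Ze_i\otimes e_jA\to\bigoplus_{i\in Q_0}Ze_i\otimes e_iA\to Z\to0,\]
is functorial in $Z$, and so is an exact sequence of $\Delta$-modules. Each $Ze_i$ is projective over $\Gamma$, hence the two sums are projective over $\Delta$. This proves (a). The functor $-\otimes\varepsilon_s\Gamma$ is exact, preserves projectives and is left adjoint to $Z\mapsto Z\varepsilon_s$. This proves (b).
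\end{proof}

\subsection{The construction}

We now tilt over $\Delta$ and then forget the distinguished submodules. The idea of transporting approximations from an auxiliary category by adjunction is taken from the radical embeddings of \cite{EHIS}. Here the auxiliary category $\X$ may be wild, and Lemma \ref{X}(a) takes the place of finite representation type.

Given an $S$-family $(T_s)$, we denote by $t_sX$ the largest submodule of $X$ which lies in $\Gen T_s$.

\begin{theorem}\label{construction}
Let $S$ be representation-finite, and let $(T_s)$ be an $S$-family over a hereditary algebra $A$. Then $A$ has a short generator $N$ such that $\add N$ contains $DA$ and all the $T_s$.
\end{theorem}

\begin{proof}
Put $U=\bigoplus_{s\in S}T_s\otimes E_s$. By Lemma \ref{X}(b), and because the $T_s$ are tilting modules, an object $Z$ of $\X$ satisfies
\begin{equation}\label{perp}
\Ext^1_\Delta(U,Z)=0\quad\Longleftrightarrow\quad Z_s\in\Gen T_s\ \text{ for all }s\in S.
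\end{equation}
Since $U_t=\bigoplus_{s\le t}T_s$ lies in $\Gen T_t$, the $\Delta$-module $U$ is rigid. Its projective dimension is at most one, so it has a Bongartz completion $Y$. As $\X$ is closed under extensions, $Y\in\X$. Applying (\ref{perp}) to $Y$, we obtain
\begin{equation}\label{Ys}
Y_s\in\Gen T_s\quad\text{for all }s\in S.
\end{equation}
The $A$-module $Y_\omega$ has $U_\omega=\bigoplus_sT_s$ as a direct summand. We claim that it is a short generator.

Let $X$ be an $A$-module. The submodules $t_sX$ increase with $s$, so they define an object $\widehat X$ of $\X$ with $\widehat X_\omega=X$. By (\ref{perp}) and Lemma \ref{bongartz}, $\widehat X\in\Gen Y$. A right $\add Y$-approximation $p$ of $\widehat X$ is therefore surjective, and gives an exact sequence of $\Delta$-modules
\[0\to Y^1\to Y^0\xrightarrow{\ p\ }\widehat X\to0.\]
Since $\Hom_\Delta(Y,p)$ is surjective and $\Ext^1_\Delta(Y,Y^0)=0$, we have $\Ext^1_\Delta(Y,Y^1)=0$, that is, $Y^1\in\Gen Y$. For $Z\in\Gen Y$, consider the exact sequence
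\[\Ext^1_\Delta(Y^0,Z)\to\Ext^1_\Delta(Y^1,Z)\to\Ext^2_\Delta(\widehat X,Z).\]
Its first term is zero, and so is its last term, by Lemma \ref{X}(a). Thus $Y^1$ is $\Ext$-projective in $\Gen Y$, and so $Y^1\in\add Y$. Multiplication by $\varepsilon_\omega$ now yields an exact sequence of $A$-modules
\[0\to Y^1_\omega\to Y^0_\omega\xrightarrow{\ p_\omega\ }X\to0\]
with $Y^0_\omega,Y^1_\omega\in\add Y_\omega$.

Let $f:Y_\omega\to X$ be any $A$-linear map. By (\ref{Ys}), $f(Y_s)\subseteq t_sX$ for all $s$. Hence $f$ is a morphism $Y\to\widehat X$ in $\X$. It factors through $p$, and thus, as an $A$-linear map, through $p_\omega$. The claim follows.

Finally, $N=Y_\omega\oplus DA$ is again a short generator. It suffices to check this on an indecomposable module $X$. If $X$ is injective, it lies in $\add N$. If not, then $\Hom_A(DA,X)=0$ because $A$ is hereditary, and the sequence constructed above will do.
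\end{proof}

\begin{corollary}\label{three}
Any three rigid modules over a hereditary algebra belong to $\add N$ for some short generator $N$.
\end{corollary}

\begin{proof}
Their Bongartz completions form an $S$-family, where $S$ consists of three pairwise incomparable elements.
\end{proof}

\subsection{An obstruction}

Let $K$ be the path algebra of the Kronecker quiver, with arrows $x,y:1\to2$. For $\lambda\in k$, let $R_\lambda$ be the representation with $k$ at both points, $x=1$ and $y=\lambda$. The next lemma is an elementary form of the lower bound arguments of \cite{Ro,O1}; compare also the results on tensor products in \cite{Ri}.

\begin{lemma}\label{ghost}
Let $L$ be an algebra, $\mathcal V$ an infinite set of pairwise non-isomorphic indecomposable $L$-modules, and $M$ a $K\otimes L$-module. There exist $\lambda\in k$ and $V\in\mathcal V$ for which there is no exact sequence
\[0\to M_1\to M_0\to R_\lambda\otimes V\to0\]
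with $M_0,M_1\in\add M$.
\end{lemma}

\begin{proof}
For a $K$-module $R$ and an $L$-module $W$, there are natural isomorphisms
\begin{equation}\label{adj}
\Hom_K(M\otimes_LDW,R)\cong\Hom_{K\otimes L}(M,R\otimes W)\cong\Hom_L(M\otimes_KDR,W).
\end{equation}
Choose distinct non-projective $V_1,\dots,V_r\in\mathcal V$ with $r>2\dim_kM$. Since $k$ is infinite, some $R=R_\lambda$ is not a summand of any of the modules $M\otimes_LD(\tau V_j)$. Since $\dim_k(M\otimes_KDR)<r$, some $V=V_j$ is not a summand of $M\otimes_KDR$.

Let $\xi\in\Ext^1_K(R,R)$ and $\eta\in\Ext^1_L(V,\tau V)$ be the classes of almost split sequences, and put
\[\alpha=R\otimes\eta\in\Ext^1(R\otimes V,R\otimes\tau V),\qquad
\beta=\xi\otimes\tau V\in\Ext^1(R\otimes\tau V,R\otimes\tau V).\]
By (\ref{adj}) and our choices, $\Hom(M,-)$ is exact on both sequences. Thus $\alpha$ and $\beta$ pull back to zero along any morphism from a module in $\add M$. By the K\"unneth formula, their Yoneda product $\beta\alpha=\pm\,\xi\otimes\eta$ is not zero.

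Suppose that a sequence as in the statement exists, and let $\delta$ be its class. The pullback of $\alpha$ to $M_0$ vanishes, so $\alpha=\gamma\delta$ for some $\gamma:M_1\to R\otimes\tau V$. But $\beta\gamma=0$, and hence $\beta\alpha=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{B}}

Theorem \ref{construction} and Lemma \ref{auslander} show that (a) implies (b).

Assume now that $S$ is not representation-finite. Add to the Kronecker quiver a point $w_s$ and an arrow $a_s:w_s\to2$ for each $s\in S$, and let $A$ be the resulting path algebra. The simple module $I_s$ at $w_s$ is injective, and $\Ext^1_A(I_s,X)\cong\Coker X(a_s)$. Let $T_s$ be the Bongartz completion of $\bigoplus_{t\ge s}I_t$. Then
\[\Gen T_s=\{X\mid X(a_t)\text{ is surjective for all }t\ge s\},\]
so that $(T_s)$ is an $S$-family. Suppose that $N$ is a short generator with all $T_s\in\add N$.

Let $L$ be the incidence algebra of $S^+$, so that the $S$-spaces form a full subcategory of $\modd L$. Restricting $X$ and its submodules $t_sX$ to the points $1$ and $2$ defines an additive functor
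\[\Theta:\modd A\to\modd(K\otimes L).\]
Let $0\to N_1\to N_0\to X\to0$ be a sequence as in the definition of a short generator. We show that $\Theta$ preserves its exactness. Every morphism $T_s\to X$ lifts to $N_0$, and hence to $t_sN_0$. So $t_sN_0\to t_sX$ is surjective, and remains so under $\Hom_A(T_s,-)$. Since $\Ext^1_A(T_s,t_sN_0)=0$, its kernel $J=N_1\cap t_sN_0$ satisfies $\Ext^1_A(T_s,J)=0$. Thus $J\subseteq t_sN_1$. The opposite inclusion is obvious, and exactness follows.

Given $\lambda\in k$ and an $S$-space $V$, define an $A$-module $X$ by
\[X(1)=X(2)=V_\omega,\qquad X(x)=1,\qquad X(y)=\lambda,\qquad X(w_s)=V_s,\]
with $X(a_s)$ the inclusion. At the point $2$, the submodule $t_sX$ is contained in the image $V_s$ of $X(a_s)$. The same inclusion holds at the point $1$, because $X(x)=1$. On the other hand, the submodule with $V_s$ at $1$ and $2$, and $V_s\cap V_t$ at each $w_t$, lies in $\Gen T_s$. Therefore $\Theta X=R_\lambda\otimes V$.

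It follows that every $R_\lambda\otimes V$ is the cokernel of a monomorphism in $\add\Theta N$. This contradicts Lemma \ref{ghost}, so (b) fails. \qed

\subsection{An example}

\begin{example}\label{explicit}
The short generator attached to three tilting modules $T_1,T_2,T_3$ can be written down. Choose exact sequences $0\to A\to T_s'\to T_s''\to0$ with $T_s',T_s''\in\add T_s$. For a space $V$ with three subspaces, let $W(V)_\omega$ be the pushout of
\[A\otimes V_\omega\longleftarrow\bigoplus_sA\otimes V_s\longrightarrow\bigoplus_sT_s'\otimes V_s,\]
and let $W(V)_s$ be the image of $T_s'\otimes V_s$. Splitting the maps $A\to T_s'$ linearly at each point of $Q$, we see that $W(V)_s\cong T_s'\otimes V_s$, and that there is an exact sequence of $\Delta$-modules
\[0\to A\otimes V\to W(V)\to\bigoplus_s(T_s''\otimes V_s)\otimes E_s\to0.\]
By (\ref{perp}), we may take $W=W(G)$ in Lemma \ref{bongartz}. Running through the nine indecomposable summands of $G$, we find that
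\[A\oplus DA\oplus T_1\oplus T_2\oplus T_3\oplus N_{12}\oplus N_{13}\oplus N_{23}\oplus N_{123}\oplus N'\]
is a short generator. Here $N_J$ is the sum of the $T_s'$, for $s\in J$, amalgamated over $A$, and $N'$ is the cokernel of the diagonal map $A\to T_1'\oplus T_2'\oplus T_3'$.

There is no such formula for four tilting modules. Indeed, four pairwise incomparable elements form a representation-infinite poset, and the previous subsection gives a counterexample over a quiver with six points.
\end{example}

\section{Cluster-tilted algebras}

\subsection{Preliminaries}

Let $A$ be hereditary, $\Db=\Db^b(\modd A)$ and $m\ge1$. The \emph{$m$-cluster category} is the orbit category $\C=\Db/F$, where $F=\tau^{-1}[m]$. It has the same objects as $\Db$, and
\[\Hom_\C(X,Y)=\bigoplus_{l\in\mathbb Z}\Hom_\Db(F^lX,Y).\]
We use the following facts from \cite{BMRRT,K,Th}. The category $\C$ is Hom-finite, Krull--Schmidt and triangulated, and the projection $\Db\to\C$ is a triangle functor. The functor $\nu=[m+1]$ is a Serre functor of $\C$, that is, $\Hom_\C(X,\nu Y)\cong D\Hom_\C(Y,X)$ naturally. Every indecomposable object of $\C$ is isomorphic either to $M[i]$, with $M$ an $A$-module and $0\le i<m$, or to $P[m]$, with $P$ a projective $A$-module.

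An object $R$ of $\C$ or $\Db$ is \emph{rigid} if $\Hom(R,R[1])=0$. The cluster-tilted algebras arise for $m=1$, from rigid objects having as many non-isomorphic indecomposable summands as $A$.

\subsection{Approximations in the cluster category}

\begin{lemma}\label{triangles}
Let $R_1,R_2,R_3$ be rigid objects of $\C$. There is an object $N$ with $R_1,R_2,R_3\in\add N$ such that every $X\in\C$ lies in a triangle
\[N_1\to N_0\to X\to N_1[1]\]
in which $N_0,N_1\in\add N$ and $N_0\to X$ is a right $\add N$-approximation.
\end{lemma}

\begin{proof}
Write $R_s=\bigoplus_{i=0}^{m-1}R_{s,i}[i]\oplus P_s[m]$, where the $R_{s,i}$ are modules and $P_s$ is projective. Each $R_{s,i}$ is rigid, since $\Ext^1_A(R_{s,i},R_{s,i})$ embeds in $\Hom_\C(R_s,R_s[1])$. By Corollary \ref{three}, there is a short generator $N^{(i)}$ with $R_{1,i},R_{2,i},R_{3,i}\in\add N^{(i)}$. Put
\[N=\bigoplus_{i=0}^{m-1}N^{(i)}[i]\ \oplus\ A[m].\]
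It is enough to treat $X=M[i]$, with $M$ a module and $0\le i<m$. Take a sequence $0\to M_1\to M_0\to M\to0$ given by the short generator $N^{(i)}$. It induces a triangle
\[M_1[i]\to M_0[i]\to M[i]\xrightarrow{\ \delta\ }M_1[i+1]\]
in $\Db$, and hence in $\C$. We must show that $\delta f=0$ for every morphism $f:L[j]\to M[i]$ in $\Db$, where $L$ is a module and $L[j]$ is an indecomposable summand of some $F^lN$.

If $j>i$, then $f=0$. If $j<i$, then $\delta f\in\Ext_A^{i+1-j}(L,M_1)=0$. Suppose that $j=i$. The functor $\tau^{-1}$ sends an indecomposable object of $(\modd A)[p]$ into $(\modd A)[p]$ or $(\modd A)[p+1]$, and $F^{-1}(A[m])=DA[-1]$. Hence $l>0$ would give $j\ge m$, and $l<0$ would give $j<0$. So $l=0$ and $L\in\add N^{(i)}$. Then $f$ factors through $M_0[i]$, and again $\delta f=0$.
\end{proof}

\subsection{From triangles to exact sequences}

Let $R$ be a rigid object of $\C$. Put $B=\End_\C(R)$ and $H=\Hom_\C(R,-):\C\to\modd B$. Then $HR=B$ and $H\nu R\cong DB$. The functor $H$ need not be full, but the following well-known substitute is sufficient (compare \cite{BMR,IY}).

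\begin{lemma}\label{lift}
Every $B$-module is isomorphic to $HX$ for an object $X$ such that $\Hom_\C(Y,X)\to\Hom_B(HY,HX)$ is surjective for all $Y\in\C$.
\end{lemma}

\begin{proof}
For $R'\in\add R$, the map
\begin{equation}\label{inj}
\Hom_\C(Y,\nu R')\to\Hom_B(HY,H\nu R')
\end{equation}
is bijective, since Serre duality identifies both sides with $D\Hom_\C(R',Y)$. A $B$-module $M$ thus has an injective copresentation
\[0\to M\to H\nu R'\xrightarrow{\ Hg\ }H\nu R''\]
with $R',R''\in\add R$. Complete $g$ to a triangle
\[\nu R''[-1]\to X\xrightarrow{\ h\ }\nu R'\xrightarrow{\ g\ }\nu R''.\]
As $H(\nu R''[-1])\cong D\Hom_\C(R'',R[1])=0$, the map $Hh$ is injective and $HX\cong M$.

Let $\varphi:HY\to HX$ be $B$-linear. By (\ref{inj}), $Hh\circ\varphi=Hu$ for some $u:Y\to\nu R'$. Then $H(gu)=0$, so $gu=0$, again by (\ref{inj}). Therefore $u=hv$ for some $v:Y\to X$, and $Hv=\varphi$ because $Hh$ is injective.
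\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $A$ be a hereditary algebra, and let $R$ be a rigid object of an $m$-cluster category of $A$, or of $\Db^b(\modd A)$. Then $\repdim\End(R)\le3$.
\end{theorem}

\begin{proof}
Suppose first that $R\in\C$. Apply Lemma \ref{triangles} to the three rigid objects
\[R,\qquad R[1],\qquad\nu R,\]
and let $N$ be the resulting object. Since $R,\nu R\in\add N$, the $B$-module $HN$ is a generator-cogenerator. We show that it is a short generator.

Write a given $B$-module as $HX$, with $X$ as in Lemma \ref{lift}, and take the triangle $N_1\to N_0\to X\to N_1[1]$ of Lemma \ref{triangles}. It gives an exact sequence
\[\Hom_\C(R[1],N_0)\to\Hom_\C(R[1],X)\to HN_1\to HN_0\to HX.\]
The first map is surjective because $R[1]\in\add N$, and the last one because $R\in\add N$. Hence
\[0\to HN_1\to HN_0\to HX\to0\]
is exact. By the choice of $X$, any morphism $HN\to HX$ comes from a morphism $N\to X$, and the latter factors through $N_0$. So $HN_0\to HX$ is a right $\add HN$-approximation. Lemma \ref{auslander} gives $\gldim\End_B(HN)\le3$.

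Suppose now that $R\in\Db$. After shifting, $R$ is a sum of objects $M[i]$, with $M$ a module and $0\le i\le c$. Take $m>c+1$. Then $\Hom_\Db(F^lR,R)$ and $\Hom_\Db(F^lR,R[1])$ vanish for all $l\ne0$. Thus $R$ is rigid in $\C$ and has the same endomorphism algebra there, so the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The bound is the case $m=1$ of Theorem \ref{main}. Equality for representation-infinite algebras follows from Auslander's theorem that $\repdim\Lambda\le2$ only when $\Lambda$ is representation-finite \cite{Au}.
\end{proof}

\subsection{Remarks and examples}

\begin{itemize}
\item[(a)] The proof is constructive. For a tilting object $T$ of the cluster category, let $T_1,T_2,T_3$ be the Bongartz completions of the module parts of $T$, $T[1]$ and $T[2]$, and let $N$ be the module displayed in Example \ref{explicit}. Then $\Hom_\C(T,N\oplus A[1])$ is a generator-cogenerator over $\End_\C(T)$ whose endomorphism algebra has global dimension at most three.

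\item[(b)] Igusa and Todorov \cite{IT} proved that an algebra of representation dimension at most three has finite finitistic dimension. This therefore holds for all the algebras of Theorem \ref{main}, and in particular for all $m$-cluster-tilted algebras.

\item[(c)] Let $B$ be one of these algebras. \emph{The irreducible components of the variety of $d$-dimensional $B$-modules are unirational, and their number is bounded by a polynomial in $d$.}

To see this, let $N$ be a short generator and $h=d\dim_kN$. Every $d$-dimensional module has a right $\add N$-approximation with source $N^h$. Its kernel $N_1$ lies in $\add N$, being the direct sum of the kernel of the minimal approximation and a summand of $N^h$. There are only polynomially many possibilities for $N_1$. For each of them, consider the pairs $(f,\pi)$, where $f:N_1\to N^h$ is a monomorphism and $\pi:N^h\to k^d$ is a linear surjection with $\pi f=0$. They form an open subset of a vector bundle over an open subset of $\Hom_B(N_1,N^h)$, hence an irreducible rational variety. The induced module structure on $k^d$ defines a morphism from this variety to the module variety. The finitely many images cover the module variety, so each component is the closure of one of them.

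\item[(d)] Theorem \ref{A} does not extend to the relation-extensions of all algebras of global dimension two.

\begin{example}
Let $C=K\otimes K$, with $K$ the Kronecker algebra, and let $\tilde C=C\ltimes\Ext^2_C(DC,C)$. Each $R_\lambda\otimes R_\mu$ is a $\tilde C$-module through the projection $\tilde C\to C$. If $\tilde C$ had a short generator $N$, restriction along $C\to\tilde C$ would exhibit every $R_\lambda\otimes R_\mu$ as the cokernel of a monomorphism in $\add N_C$. Lemma \ref{ghost} rules this out, so $\repdim\tilde C\ge4$.
\end{example}

\item[(e)] Lemma \ref{X}(a) depends on the standard resolution over a path algebra. Our argument therefore does not cover the cluster categories of weighted projective lines of tubular or wild type. We do not know whether the relation-extension of every quasi-tilted algebra has representation dimension at most three.
\end{itemize}

\end{document}
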